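\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The generalized power series solutions of nonlinear Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A Mahler equation is a polynomial relation among $y(t)$, $y(t^p)$,
$y(t^{p^2}), \dots$. Even in characteristic 0, it can have generalized power
series solutions whose exponents accumulate. Roques and Faverjon have
described these solutions for linear equations. We treat arbitrary equations,
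determining the $t$-adic closure of the set of all solutions explicitly in
terms of linearly recurrent sequences. We show that the support of a solution
has order type at most $\omega^\omega$, with equality exactly when the solution
satisfies no linear Mahler equation over the Novikov field. The same bound
holds for equations which mix several bases with derivatives and
$q$-differences.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic 0 and $H = K((t^{\RR}))$ is the
field of \emph{generalized power series} (briefly, series). Its elements are
the sums $y = \sum_{\gamma \in \RR} y_\gamma t^\gamma$ with $y_\gamma \in K$
whose \emph{support} $\supp y = \{\gamma : y_\gamma \neq 0\}$ is well-ordered.
It is complete for the valuation $v(y) = \min \supp y$. For $I \subseteq \RR$
put $y_I = \sum_{\gamma \in I} y_\gamma t^\gamma$. We write $y_{<r}$ and
$y_{\leq r}$ when $I$ is a half-line, and call the series $y_{<r}$ with
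$r \in \RR$ the \emph{truncations} of $y$. The series of finite support form a
ring $K[t^{\RR}]$. The series whose truncations all have finite support form the
\emph{Novikov field} $\Lambda$, which contains $K((t))$ and the Puiseux series.

By the Newton--Puiseux theorem, the exponents of a series algebraic over
$K((t))$ have a common denominator. Differential equations allow irrational
exponents, but they still do not allow exponents to accumulate \cite{gs}.

\begin{thm}[Grigoriev, Singer] \label{thm:gs}
Let $y = \sum_{i \geq 0} y_i t^{\gamma_i}$, with $y_i \in \CC^*$ and
$\gamma_0 < \gamma_1 < \cdots$, satisfy a nontrivial algebraic differential
equation over $\CC(t)$. Then $\gamma_i \to \infty$.
\end{thm}

Cano and Fortuny Ayuso \cite{cf} developed the corresponding theory for
$q$-difference equations. Mahler equations behave differently. Fix an integer
$p \geq 2$, not necessarily prime, and let $\sigma$ be the automorphism
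$y(t) \mapsto y(t^p)$ of $H$. We call $y$ \emph{Mahler-algebraic} over a subfield
$L$ of $H$ if $y, \sigma y, \sigma^2 y, \dots$ are algebraically dependent over
$L$, and \emph{Mahler-linear} over $L$ if they are linearly dependent over $L$.
As observed in \cite{cddm}, the series
\[
\xi_0 = t^{-1/p} + t^{-1/p^2} + t^{-1/p^3} + \cdots
\]
satisfies $\sigma \xi_0 = \xi_0 + t^{-1}$, and its exponents accumulate at 0.

Roques \cite{roq} showed that generalized power series are the proper setting
for the local theory of linear Mahler equations. With Faverjon \cite{fr1, fr2}
he then determined the solutions which occur. Their answer involves iterated
versions of $\xi_0$, which we call \emph{standard series}
(Definition~\ref{def:std}).

\begin{thm}[Faverjon, Roques] \label{thm:fr}
A series with rational exponents and coefficients in $\overline{\QQ}$ which is
Mahler-linear over $\overline{\QQ}(t)$ is a finite sum of products of Puiseux
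series and standard series.
\end{thm}

This fails for nonlinear equations. The series $y = (1 - t\xi_0)^{-1}$ satisfies
\begin{equation} \label{eq:ex}
y\,(\sigma y - 1) = t^{p-1} (2y-1)\, \sigma y.
\end{equation}
Its support contains $n - p^{-k_1} - \cdots - p^{-k_n}$ whenever
$0 < k_1 < \cdots < k_n$, so it has order type at least $\omega^\omega$. The
supports in Theorem~\ref{thm:fr} have smaller order type. For nonlinear
equations one has the fixed point theorems of van der Hoeven \cite{vdh}, which
construct particular solutions, and the work of Gontsov and Goryuchkina
\cite{gg} on solutions whose exponents tend to infinity. We know of no earlier
description of an arbitrary solution, nor of a bound on the order type of its
support.

Here we give both. Every truncation of a series which is Mahler-algebraic over
$\Lambda$ is a finite sum of monomials times standard series, and every such
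sum is Mahler-algebraic (Theorem~\ref{thm:main}). The order type of the support
is at most $\omega^\omega$, and is exactly $\omega^\omega$ unless the series is
Mahler-linear over $\Lambda$ (Theorem~\ref{thm:type}). The part of the result
which concerns only supports holds for a much wider class of functional
equations (Theorem~\ref{thm:supp}), and contains Theorem~\ref{thm:gs}.
Our proofs use neither of the two theorems quoted above.

The closest earlier results concern algebraic series in characteristic $p$,
where Frobenius plays the part of $\sigma$. Kedlaya described these by a bound
on the base $p$ digits of the exponents and by recurrences on the coefficients
\cite{ked1} (with a correction in \cite{ked3}), and he treated $p$-adic series in
\cite{ked2}. We use a version of his support sets. We also use his technique of
testing a ring of series against one family of linear equations. He reduces to
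that family by Galois theory; we do so by Lemma~\ref{lem:ind}.

\section{Lemmas}

We need two facts on order types. First, if $X, Y \subseteq \RR$ are
well-ordered, the order types of $X \cup Y$ and $X+Y$ are at most the natural sum
and the natural product of those of $X$ and $Y$ \cite{car}. In particular, the
series whose supports have order type less than $\omega^\omega$ form a ring.
Second, if $X$ has order type less than $\omega^{c+1}$, then its set of
accumulation points in $\RR$ is well-ordered of order type less than $\omega^c$.
Indeed, each accumulation point is the supremum of an initial segment of $X$ of
order type $\omega\beta$, with $1 \leq \beta \leq \beta_0$ for a fixed
$\beta_0 < \omega^c$.

\begin{defn}
A subring $B$ of $H$ is \emph{admissible} if it contains $K[t^{\RR}]$, its
elements have bounded support, and it contains all truncations of its elements.
In this case $\widehat{B}$ is the set of series whose truncations all lie in $B$.
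\end{defn}

The set $\widehat{B}$ is the closure of $B$ in $H$, so it is a ring. It is a field,
because $\sum_k \epsilon^k$ converges when $v(\epsilon) > 0$. It contains
$\Lambda$, and equals $\Lambda$ when $B = K[t^{\RR}]$.

The first lemma turns algebraic relations into linear relations with constant
coefficients. Its proof is a several-variable form of Kaplansky's argument
for pseudo-convergent sequences \cite{kap}; see \cite{pal} for versions of that
argument in valued difference fields. We write $\partial^\alpha$ for the partial
derivative attached to a multi-index $\alpha$.

\begin{lem} \label{lem:ind}
Let $B$ be admissible, and let $x = (x_1, \dots, x_n) \in H^n$ satisfy
$(x_i)_{<r} \in B$ for all $i$ and all $r<0$. Suppose that no nontrivial
$K$-linear combination of the $(x_i)_{<0}$ lies in $B$. Then every nonzero
$P \in \widehat{B}[X_1, \dots, X_n]$ satisfies $P(x) \neq 0$ and
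\[
v(\partial^\alpha P(x)) > v(P(x)) \qquad (\alpha \neq 0).
\]
\end{lem}
\begin{proof}
We use induction on the total degree $d$ of $P$, the case $d=0$ being clear.
Let $d \geq 1$. Some $\partial_i P$ is a nonzero polynomial, so by induction it
does not vanish at $x$. After multiplying $P$ by a power of $t$, we may assume
$\min_i v(\partial_i P(x)) = 0$. Let $c_i \in K$ be the constant coefficient of
$\partial_i P(x)$; the $c_i$ are not all zero. By the induction hypothesis
applied to the nonzero $\partial_i P$, there is $\delta > 0$ with
\[
v(\partial_i P(x) - c_i) \geq \delta, \qquad
v(\partial^\alpha P(x)) \geq \delta \quad (|\alpha| \geq 2).
\]
It therefore suffices to prove $v(P(x)) < 0$.

Put $a_i = (x_i)_{<-\delta/d} \in B$ and $h_i = x_i - a_i$, so that
$v(h_i) \geq -\delta/d$. Taylor's formula at $x$ gives
\[
P(a) + \sum_i c_i h_i = P(x) - \sum_i (\partial_i P(x) - c_i) h_i
+ \sum_{2 \leq |\alpha| \leq d} \frac{\partial^\alpha P(x)}{\alpha!} (-h)^\alpha .
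\]
Both sums on the right have nonnegative valuation. If $v(P(x)) \geq 0$, then
truncating at 0 yields
\[
\sum_i c_i (x_i)_{<0} = \sum_i c_i a_i - P(a)_{<0}.
\]
The right side lies in $B$ because $P(a) \in \widehat{B}$. This contradicts the
hypothesis.
\end{proof}

The second lemma constructs a derivation which detects accumulation points.
The formula for a truncated product in its proof is due to Mourgues and
Ressayre \cite{mr}. A related Leibniz rule at accumulation points appears in
Berarducci's work on factorization \cite{ber}. Let $\calN$ be the set of series
supported on $(-\infty, 0)$.

\begin{lem} \label{lem:der}
Let $B$ be admissible, and let $\eta \in \calN$ satisfy $\eta \notin B$ and
$\eta_{<r} \in B$ for all $r<0$. Then $B' = B[\eta]$ is admissible. Moreover,
$\widehat{B'}$ has a derivation $\partial$ with the following properties.
\begin{enumerate}
\item
We have $\partial \eta = 1$, and the kernel of $\partial$ is $\widehat{B}$.
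\item
Every element of $\supp \partial y$ is an accumulation point of $\supp y$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ind}, $B'$ is a polynomial ring over $B$, and
$\partial = d/d\eta$ satisfies $v(\partial x) > v(x)$ for nonzero $x \in B'$.

By a half-line we mean a set $(-\infty, r)$ or $(-\infty, r]$ with $r \in \RR$.
Call $x \in B'$ \emph{good} if for every half-line $I$, we have $x_I \in B'$ and
$\partial(x_I)$ is supported on $(-\infty, \sup I]$. The good elements form a
$K$-vector space containing $B$. This space also contains $\eta$: if $\sup I < 0$
then $\eta_I \in B$, and otherwise $\eta_I = \eta$ and $\partial \eta = 1$.

We show that the product of good elements $x,y$ is good. Fix a half-line $I$.
For $\alpha \in \supp x$, the set $\{\beta \in \supp y : \alpha + \beta \in I\}$
is an initial segment of $\supp y$, and it shrinks as $\alpha$ increases. Since
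both supports are well-ordered, only finitely many initial segments occur. So
$\supp x$ splits into consecutive pieces $X_1 < \cdots < X_m$, with the initial
segment equal to a fixed $Y_j$ on $X_j$, and
\[
(xy)_I = \sum_j x_{X_j}\, y_{Y_j}.
\]
Discard the terms with $Y_j$ empty. In the others,
$\sup X_j + \sup Y_j \leq \sup I$. A nonempty initial segment of a bounded support
is cut out by a half-line with the same supremum, and $X_j$ is a difference of
two initial segments. Hence $x_{X_j}$ and $y_{Y_j}$ lie in $B'$, and their
derivatives are supported on $(-\infty, \sup X_j]$ and $(-\infty, \sup Y_j]$. The
Leibniz rule now shows that $xy$ is good. Thus all of $B'$ is good, and in
particular $B'$ is admissible.

Since $\partial$ increases valuations, it extends by continuity to a derivation
of $\widehat{B'}$ which kills $\widehat{B}$. The inequality
$v(\partial y) > v(y)$ persists for $y \neq 0$, as one sees by splitting off
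$y_{<r}$ with $r > v(y)$. For any $r$, the series $\partial(y_{\leq r})$ is
supported on $(-\infty, r]$, while $\partial(y - y_{\leq r})$ is supported on
$(r, \infty)$. If $\partial y = 0$, it follows that $\partial(y_{\leq r}) = 0$,
so $y_{\leq r} \in B$ for all $r$. This proves the first property.

If $\gamma$ is not an accumulation point of $\supp y$, choose $r < \gamma$ with
$v(y - y_{\leq r}) \geq \gamma$. Then $\partial(y_{\leq r})$ is supported below
$\gamma$ and $\partial(y - y_{\leq r})$ is supported above $\gamma$. This proves
the second property.
\end{proof}

The third lemma applies the first to functional equations. It costs nothing to
allow operators more general than powers of $\sigma$. Let $\calE$ be a $K$-vector
space of functions $\RR \to K$, each nonzero member of which has finitely many
zeros in every bounded interval. A \emph{weighted dilation} of \emph{ratio}
$\lambda>0$ is an operator
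\[
T\Bigl(\sum_\gamma y_\gamma t^\gamma\Bigr) = \sum_\gamma m(\gamma)\, y_\gamma\, t^{\lambda\gamma}
\qquad (0 \neq m \in \calE).
\]
The members of a family of weighted dilations are always taken with respect to
one space $\calE$. With the constant functions we obtain the powers of $\sigma$.
For $K = \CC$ we may take the restrictions of entire functions. We then obtain
all the operators $y \mapsto (\theta^j y)(q t^\lambda)$, where $\theta = t\,d/dt$
and $q^\gamma$ is defined by a choice of $\log q$.

Given weighted dilations $T_1, \dots, T_n$ of ratios $\lambda_1, \dots, \lambda_n$,
let $\calM \subset (0,1]$ be the multiplicative monoid generated by those
quotients $\lambda_i/\lambda_j$ which are less than 1. Only finitely many of its
elements exceed any given positive number.

\begin{lem} \label{lem:red}
Let $T_1, \dots, T_n$ be $K$-linearly independent weighted dilations, and let $B$
be an admissible ring stable under them. Let $y \notin \widehat{B}$, and put
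\[
\mu = \sup \{r : y_{<r} \in B\}, \qquad w = t^{-\mu} y_{<\mu}.
\]
Then $w \notin B$, and $w_{<r} \in B$ for all $r<0$. If $T_1y, \dots, T_ny$ are
algebraically dependent over $\widehat{B}$, the following also hold.
\begin{enumerate}
\item
There are $c_1, \dots, c_n \in K$, not all zero, such that
$b = \sum_i c_i t^{-\lambda_i \mu}\, T_i(t^\mu w)$ lies in $B \cap \calN$.
\item
There are $r<0$ and $\lambda>0$ such that
$\supp w \subseteq \calM \cdot (\supp w_{<r} \cup \lambda^{-1} \supp b)$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $r$ with $y_{<r} \in B$ form a half-line. So $\mu$ is finite, and
$w_{<r} \in B$ for $r<0$. Since $\supp y$ is well-ordered, we have
$y_{<r} = y_{<\mu} + y_\mu t^\mu$ for some $r>\mu$. Hence $y_{<\mu} \notin B$, that
is, $w \notin B$.
\begin{enumerate}
\item
The series $x_i = t^{-\lambda_i\mu}\, T_i y$ are algebraically dependent over
$\widehat{B}$, and
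\[
(x_i)_{<r} = t^{-\lambda_i \mu}\, T_i(y_{<\mu + r/\lambda_i}).
\]
This lies in $B$ for $r<0$. By Lemma~\ref{lem:ind}, some nontrivial linear
combination of the $(x_i)_{<0}$ lies in $B$.
\item
Let $m_i$ be the weight of $T_i$, and put
$n_\lambda(\gamma) = \sum_{\lambda_i = \lambda} c_i m_i(\gamma+\mu)$. By linear
independence, some function $n_\lambda$ is nonzero. Take the largest such
$\lambda$, and choose $r<0$ so that $n_\lambda$ has no zero in $[r, 0)$. We have
\[
b_{\lambda\gamma} = n_\lambda(\gamma)\, w_\gamma
+ \sum_{\lambda' < \lambda} n_{\lambda'}(\lambda\gamma/\lambda')\, w_{\lambda\gamma/\lambda'}.
\]
Let $\gamma \in \supp w$. If $\gamma \geq r$ and $\lambda\gamma \notin \supp b$,
then $\gamma' = \lambda\gamma/\lambda'$ lies in $\supp w$ for one of the ratios
$\lambda' < \lambda$. Here $\gamma' < \gamma$ and $\gamma \in \calM\gamma'$. The
assertion follows by induction along the well-ordered set $\supp w$.
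\qedhere
\end{enumerate}
\end{proof}

\section{The main result: Mahler-algebraic series over $\Lambda$}

We first locate the exponents of a solution. Let $\calM$ be as above. For finite
sets $F \subset \RR$ and $A \subset (0, \infty)$ and an integer $c \geq 0$, put
\[
S_{F,A,c} = \{\gamma - a_1\mu_1 - \cdots - a_s\mu_s :
\gamma \in F,\ 0 \leq s \leq c,\ a_i \in A,\ \mu_i \in \calM\}.
\]
These are analogues for real exponents of the sets of bounded digit sum in
\cite{ked1}. Each set $-a\calM$ is well-ordered of order type at most $\omega$. So
$S_{F,A,c}$ is bounded and well-ordered, of order type less than $\omega^{c+1}$.

\begin{thm} \label{thm:supp}
Let $T_1, \dots, T_n$ be $K$-linearly independent weighted dilations. If
$T_1y, \dots, T_ny$ are algebraically dependent over $\Lambda$, then every
truncation of $y$ is supported on some $S_{F,A,c}$. In particular, $\supp y$ has
order type at most $\omega^\omega$.
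\end{thm}
\begin{proof}
We first claim that
\begin{equation} \label{eq:neg}
S_{F,A,c} \cap (-\infty, 0) \subseteq S_{\{0\}, A', c+1}
\end{equation}
for some finite $A'$. We use induction on $c$. Consider a negative number
$\gamma - a_1\mu_1 - \cdots - a_s \mu_s$ in $S_{F,A,c}$. If $\gamma \leq 0$, it lies
in the right side as soon as $A'$ contains $A$ and the positive elements of $-F$.
If $\gamma>0$, then $c \geq 1$ and $a_i\mu_i > \gamma/c$ for some $i$. This leaves
a finite set $F'$ of possible values for $\gamma - a_i\mu_i$. Our number then lies
in $S_{F',A,c-1}$, and the induction hypothesis applies.

Let $B$ be the set of series supported on some $S_{F,A,c}$. It is an admissible
ring, stable under all weighted dilations. Suppose $y \notin \widehat{B}$, and
apply Lemma~\ref{lem:red}. By (\ref{eq:neg}), the set
$\supp w_{<r} \cup \lambda^{-1}\supp b$ is contained in some $S_{\{0\},A',c'}$. The
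latter set is stable under multiplication by $\calM$, so it contains $\supp w$.
This contradicts $w \notin B$.

Finally, every proper initial segment of $\supp y$ is the support of a
truncation, so has order type less than $\omega^\omega$.
\end{proof}

If all the ratios are equal, then $\calM = \{1\}$ and the conclusion is that
$y \in \Lambda$. This is the case of differential and $q$-difference equations.

For the rest of this section we consider Mahler equations, so that
$\calM = \{1, p^{-1}, p^{-2}, \dots\}$, and we determine the coefficients as well.
Call a sequence $u(0), u(1), \dots$ in $K$ \emph{linearly recurrent} if the power
series $\sum_k u(k) X^k$ is a rational function. The following series are those
of \cite{fr2}, except that we allow real parameters.

\begin{defn} \label{def:std}
A \emph{standard series of length $s$} is a series
\[
\xi = \sum_{k_1, \dots, k_s \geq 0} u_1(k_1) \cdots u_s(k_s)\,
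t^{-a_1 p^{-k_1} - a_2 p^{-k_1-k_2} - \cdots - a_s p^{-k_1 - \cdots - k_s}},
\]
where $a_1, \dots, a_s$ are positive real numbers and $u_1, \dots, u_s$ are
linearly recurrent. For $s=0$ this means $\xi = 1$. For $s \geq 1$, the
\emph{tail} of $\xi$ is the standard series $\xi'$ of length $s-1$ obtained by
deleting $a_1$ and $u_1$. Length and tail refer to a chosen presentation.
\end{defn}

For instance, $\xi_0$ has length 1, with $a_1 = 1/p$ and $u_1$ constant.

It is easier to work with a recursive form of the definition, which also shows
that the sum makes sense. Put $\tau = \sigma^{-1}$. If $b \in \calN$ and $r<0$,
then $\tau^k b$ is supported on $[r, 0)$ for all large $k$. Hence
$\sum_k u(k) \tau^k b$ is a well-defined element of $\calN$ for every sequence
$u$, and $\calN$ is a module over $K[[\tau]]$. With
$U(\tau) = \sum_k u_1(k)\tau^k$, we have
\[
\xi = U(\tau)\,(t^{-a_1}\xi').
\]
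This has two consequences. Let $M(\xi')$ be the $K[t^{\RR}]$-module generated by
the series $\sigma^l \xi'$ for $l \in \ZZ$.
\begin{enumerate}
\item[(A)]
For $r<0$, we have $\xi_{<r} = x_{<r}$ for some $x \in M(\xi')$.
\item[(B)]
We have $Q(\tau)\xi \in M(\xi')$ for some polynomial $Q$ over $K$ with
$Q(0) \neq 0$, namely the denominator of $U$.
\end{enumerate}
Note also that $\sigma^l\xi$ is standard, with parameters $p^la_i$ and tail
$\sigma^l\xi'$.

\begin{defn}
Let $R_c$ be the $K$-span of the series $t^\gamma\xi$, where $\gamma \in \RR$ and
$\xi$ is standard of length at most $c$. Let $R = \bigcup_c R_c$.
\end{defn}

Thus $R_c$ is stable under $\sigma$ and $\tau$, and each of its elements is
supported on some $S_{F,A,c}$.

\begin{lem} \label{lem:ring}
The set $R$ is an admissible ring. More precisely:
\begin{enumerate}
\item
$R_c$ is closed under truncation.
\item
If $w \in \calN$ and $Q(\tau)w \in R_c$ for a nonzero Laurent polynomial $Q$ over
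$K$, then $w \in R_{c+1}$.
\item
$R_c R_{c'} \subseteq R_{c+c'}$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that for $y \in R_c$, the series $y_{<0}$ is a $K$-linear combination of
series of two kinds: those of the form $t^{-a}\xi$, with $a>0$ and $\xi$ standard
of length at most $c$; and standard series of length between 1 and $c$. It
suffices to treat $y = t^\gamma\xi$, by induction on the length $s$ of $\xi$. The
case $s=0$ is clear. If $s \geq 1$ and $\gamma \leq 0$, then $y_{<0} = y$ is of one
of the two kinds. If $s \geq 1$ and $\gamma>0$, then by (A), $y_{<0} = x_{<0}$ for
some $x \in R_{s-1}$. This proves the claim.
\begin{enumerate}
\item
This follows from the claim, since $y_{<r} = t^r (t^{-r}y)_{<0}$.
\item
After multiplying by a power of $\tau$, we may assume $Q$ is a polynomial with
$Q(0) \neq 0$. Then $w = Q(\tau)^{-1}b$, where $b = Q(\tau)w = b_{<0}$ is a
combination of series of the two kinds. The operator $Q(\tau)^{-1}$ takes a series
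of the first kind to a standard series of length at most $c+1$. It takes a series
of the second kind to a standard series of the same length, with $U$ replaced by
$U/Q$.
\item
We use induction on $c+c'$. It suffices to consider standard series $\xi, \zeta$ of
lengths $c, c' \geq 1$. By (B), the $\tau^k\xi$ span a finite-dimensional $K$-vector
space modulo $R_{c-1}$, and the $\tau^k\zeta$ do so modulo $R_{c'-1}$. By induction,
$R_{c-1}R_{c'}$ and $R_cR_{c'-1}$ lie in $R_{c+c'-1}$. So the series
$\tau^k(\xi\zeta) = (\tau^k\xi)(\tau^k\zeta)$ span a finite-dimensional space modulo
$R_{c+c'-1}$. Thus $Q(\tau)(\xi\zeta) \in R_{c+c'-1}$ for some $Q \neq 0$. As
$\xi\zeta \in \calN$, part~2 applies.
\qedhere
\end{enumerate}
\end{proof}

\begin{lem} \label{lem:fin}
Let $x \in R$.
\begin{enumerate}
\item
The series $\sigma^l x$ $(l \in \ZZ)$ lie in a finitely generated
$K[t^{\RR}]$-submodule of $H$.
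\item
There is a chain of admissible rings $K[t^{\RR}] = B_0 \subset \cdots \subset B_m$
such that $B_m$ is stable under $\sigma$ and contains $x$, and
$B_i = B_{i-1}[\eta_i]$ for a standard series $\eta_i$ satisfying the hypotheses of
Lemma~\ref{lem:der} over $B_{i-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a finite set $\Xi$ of standard series which contains 1, is closed under
taking tails, and has $x$ in its $K[t^{\RR}]$-span. Let $M_s$ be the sum of the
modules $M(\xi)$ over the $\xi \in \Xi$ of length at most $s$. Thus
$M_0 = K[t^{\RR}]$. By (B), $M_s$ is generated by $M_{s-1}$ and finitely many of
the series $\sigma^l\xi$ with $\xi \in \Xi$ of length $s$. This proves part~1.

By (A) and induction on $s$, the module $M_s$ is closed under truncation, and the
truncations at negative $r$ of its generators of length $s \geq 1$ lie in $M_{s-1}$.
Adjoin these generators to $K[t^{\RR}]$ one at a time in order of length, skipping
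any which is already in the ring. Lemma~\ref{lem:der} applies at each step and shows
that the next ring is admissible. The last ring is generated by the $\sigma$-stable
module $\bigcup_s M_s$.
\end{proof}

\begin{thm} \label{thm:main}
Every series which is Mahler-algebraic over $\widehat{R}$ lies in $\widehat{R}$, and
every element of $R$ is Mahler-algebraic over $K$. Consequently, for any field $L$
with $K \subseteq L \subseteq \Lambda$, the closure in $H$ of the set of series
Mahler-algebraic over $L$ is $\widehat{R}$.
\end{thm}
\begin{proof}
Suppose $y, \sigma y, \dots, \sigma^n y$ are algebraically dependent over
$\widehat{R}$ and $y \notin \widehat{R}$. Apply Lemma~\ref{lem:red} to $B = R$ and the
operators $\sigma^i$. Since $t^{-p^i\mu}\sigma^i(t^\mu w) = \sigma^i w$, we obtain
$w \in \calN \setminus R$ with $\sum_i c_i\sigma^i w \in R$ and the $c_i$ not all
zero. This contradicts part~2 of Lemma~\ref{lem:ring}.

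Now let $x \in R$. By Lemma~\ref{lem:fin}, there is a relation
$\sum_{i=0}^n f_i\,\sigma^i x = 0$ with $f_i \in K[t^{\RR}]$ and $f_n \neq 0$. Let $G$
be the group generated by the exponents of the $f_i$. The field generated over $K$ by
$x, \dots, \sigma^{n-1}x$ and the $t^\gamma$ with $\gamma \in G$ is finitely generated,
and it contains $\sigma^i x$ for all $i \geq 0$. So $x$ is Mahler-algebraic over $K$.
The last assertion follows because $\widehat{R}$ is the closure of $R$ and contains
$\Lambda$.
\end{proof}

Theorem~\ref{thm:main} treats each truncation separately. To control all of them
at once, we use the familiar fact that a sufficiently long truncation of a solution
determines the rest by iteration. For a multi-index
$\alpha = (\alpha_0, \alpha_1, \dots)$, write
$z^{[\alpha]} = \prod_j (\sigma^j z)^{\alpha_j}$.

\begin{lem} \label{lem:iter}
Let $L$ be either $\Lambda$ or $\bigcup_a K((t^{1/a}))$, and let $y$ be
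Mahler-algebraic over $L$. Then there are a truncation $x$ of $y$, a positive integer
$\rho$ and a finite sum $\Phi(z) = \sum_\alpha b_\alpha z^{[\alpha]}$ such that
\[
y = x + t^\rho \lim_{k \to \infty} \Phi^k(0).
\]
Here $v(b_\alpha)>0$, and each $b_\alpha$ is a quotient of two elements of
$L[x, \sigma x, \dots]$. If $y$ is Mahler-linear over $L$, we can arrange that
$\Phi(z) - b_0$ is an $L$-linear combination of the $\sigma^j z$, and that $b_0$ is an
$L$-linear combination of the $\sigma^j x$.
\end{lem}
\begin{proof}
Choose a nonzero $P \in L[X_0, X_1, \dots]$ of least total degree vanishing at
$(y, \sigma y, \dots)$. If $y$ is Mahler-linear, take $P$ to be a linear form. Since
$\tau L = L$, we may assume that $X_0$ occurs in $P$. By minimality,
$\partial P/\partial X_0$ does not vanish at $(y, \sigma y, \dots)$.

Let $x = y_{<r}$, let $P_\alpha$ be the Taylor coefficients of $P$ at
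$(x, \sigma x, \dots)$, and let $e = (1, 0, 0, \dots)$. As $r \to \infty$, each
$P_\alpha$ converges, and $P_e$ has a nonzero limit. So we can choose a positive
integer $\rho$, and then $r > \rho$, such that $P_e \neq 0$ and
$v(P_\alpha/P_e) > -\rho$ for all $\alpha$. Write $y = x + t^\rho g$, so that $v(g)>0$.
Put $\|\alpha\| = \sum_j p^j\alpha_j$. Taylor's formula becomes $g = \Phi(g)$, where
\[
\Phi(z) = \sum_{\alpha \neq e} b_\alpha z^{[\alpha]}, \qquad
b_\alpha = -t^{(\|\alpha\|-1)\rho}\, P_\alpha/P_e .
\]
For $\alpha \neq 0, e$ we have $\|\alpha\| \geq 2$, so there is $\delta>0$ with
$v(b_\alpha) \geq \delta$ for all these $\alpha$. The equation $g = \Phi(g)$ then gives
$v(b_0)>0$. Thus $\Phi$ preserves the set of series of positive valuation, and on this
set $v(\Phi(z) - \Phi(z')) \geq v(z-z') + \delta$. Hence $\Phi^k(0) \to g$. The
statement about the linear case is read off from the formula for $b_\alpha$.
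\end{proof}

\begin{thm} \label{thm:type}
Let $y$ be Mahler-algebraic over $\Lambda$. Then $\supp y$ has order type at most
$\omega^\omega$, and the following are equivalent.
\begin{enumerate}
\item
The order type of $\supp y$ is less than $\omega^\omega$.
\item
The series $y$ is a finite $\Lambda$-linear combination of standard series.
\item
The series $y$ is Mahler-linear over $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The bound is a case of Theorem~\ref{thm:supp}. Take $x$ and $\Phi$ as in
Lemma~\ref{lem:iter}, with $L = \Lambda$. By Theorem~\ref{thm:main}, $x \in R$.

Assume condition~1. Take the chain $B_0 \subset \cdots \subset B_m$ attached to $x$ by
Lemma~\ref{lem:fin}. The field $\widehat{B_m}$ is closed and stable under $\sigma$, and
it contains $\Lambda$ and $x$. So it contains the $b_\alpha$, the iterates $\Phi^k(0)$,
and $y$. We show by induction on $i$ that every $z \in \widehat{B_i}$ whose support has
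order type less than $\omega^\omega$ lies in $\Lambda[\eta_1, \dots, \eta_i]$. For $i=m$
this gives condition~2, as $R$ is a ring.

The case $i=0$ is trivial. For $i \geq 1$, let $\partial$ be the derivation of
$\widehat{B_i}$ given by Lemma~\ref{lem:der}. By its second property and our remark on
accumulation points, all the $\partial^j z$ have supports of order type less than
$\omega^\omega$, and $\partial^{c+1}z = 0$ for some $c$. Then $f = \partial^c z/c!$ lies
in $\widehat{B_{i-1}}$, so $f \in \Lambda[\eta_1, \dots, \eta_{i-1}]$. The series
$z - f\eta_i^c$ is killed by $\partial^c$, and its support again has order type less than
$\omega^\omega$. Induction on $c$ completes the step.

Condition~2 implies condition~3, since by Lemma~\ref{lem:fin} it places all the
$\sigma^j y$ in a finite-dimensional vector space over $\Lambda$.

Assume condition~3, and take $\Phi$ of the linear form provided by
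Lemma~\ref{lem:iter}. Choose $c$ with $x \in R_c$. The closure of $R_c$ in $H$ is a
$\sigma$-stable vector space over $\Lambda$. It therefore contains the iterates
$\Phi^k(0)$, and hence $y$. Since $R_c$ is closed under truncation, every truncation of
$y$ lies in $R_c$. So $\supp y$ has order type at most $\omega^{c+1}$.
\end{proof}

Every ordinal allowed by the theorem occurs. The solution $(1-t\xi_0)^{-1}$ of
(\ref{eq:ex}) gives $\omega^\omega$. The standard series with all $a_i = 1$, with
$u_i(0) = 0$, and with $u_i(k) = 1$ for $k \geq 1$ is supported on $(-1, 0]$ with order
type $\omega^s$. Sums of such series, multiplied by distinct integral powers of $t$, give
all smaller ordinals.

\section{Variations}

We draw three further consequences. The first concerns equations over $K((t))$, for
which the parameters of Theorem~\ref{thm:supp} can be controlled uniformly along the
whole support.

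\begin{cor}
Let $y$ be Mahler-algebraic over $K((t))$.
\begin{enumerate}
\item
There are a finitely generated group $G \subset \RR$, a finite set
$A \subset (0,\infty)$ and a constant $C$ such that each $\gamma \in \supp y$ can be
written as
\[
\gamma = g - a_1p^{-k_1} - \cdots - a_sp^{-k_s}
\qquad (g \in G,\ a_i \in A,\ k_i \geq 0)
\]
with $s \leq C(1+|\gamma|)$. If $y \in \Lambda$, we can arrange that
$\supp y \subset G$.
\item
If $\supp y \subset \QQ$, there are a positive integer $a$ and a constant $C'$ such
that for each $\gamma \in \supp y$, the fractional part of $-a\gamma$ has a terminating
base $p$ expansion with digit sum at most $C'(1+|\gamma|)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:iter} over the Puiseux field. Since $x \in R$, the numerator and
denominator of each $b_\alpha$ are supported on sets of the form
$S_{F,A,c} + \frac{1}{d}\NN$, where $\NN = \{0, 1, \dots\}$. Dividing both by the
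leading term of the denominator, we get
$b_\alpha = f_\alpha \sum_k \epsilon_\alpha^k$. The series $f_\alpha$ and
$\epsilon_\alpha$ have positive valuation, and are all supported on one set of the same
form. After enlarging $F$, $A$ and $c$, we find a set $S = S_{F,A,c}$ which contains
$\supp x$ and $1/d$, and whose positive elements generate an additive monoid $\Sigma$
containing every $\supp b_\alpha$.

Since $p\Sigma \subseteq \Sigma$, the iterates $\Phi^k(0)$ are supported on $\Sigma$.
Hence $\supp y \subseteq S \cup (\rho + \Sigma)$. Let $\delta$ be the least positive
element of $S$. If $\gamma \in \rho + \Sigma$, then $\gamma - \rho$ is a sum of at most
$\gamma/\delta$ elements of $S$. This proves part~1, with $G$ generated by $F$ and 1.
If $y \in \Lambda$, then $x$ has finite support and we may take $c=0$.

For part~2, choose a $\QQ$-linear map $\pi$ from the span of $G \cup A$ to $\QQ$ which
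fixes 1 and is positive on $A$. (Take a basis containing 1, and send its other members
to nearby rational numbers.) As $\pi$ fixes $\supp y$, we may replace $G$ and $A$ by
their images. Let $a$ be a common denominator of these. Then $-a\gamma$ is an integer
plus a sum of at most $sa\max A$ numbers of the form $p^{-k}$, and carrying can only
reduce the number of these.
\end{proof}

The example $(1-t\xi_0)^{-1}$ shows that the digit sums can grow linearly. Irrational
exponents do occur, since every $t^\gamma$ satisfies $\sigma y = y^p$. Their number is
limited by the order of the equation, as it is for $q$-difference equations \cite{cf}.

\begin{cor}
If $y, \sigma y, \dots, \sigma^n y$ are algebraically dependent over $K((t))$, then
$\supp y$ and $1$ generate a finitely generated $\ZZ[1/p]$-module of rank at most
$n+1$.
\end{cor}
\begin{proof}
Finite generation follows from the previous corollary. Choose a nonzero
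$P \in K((t))[X_0, \dots, X_n]$ of least total degree vanishing at
$(y, \dots, \sigma^ny)$. The values $d_i$ of its partial derivatives at that point are
not all zero. For each $\QQ$-linear map $\chi\colon \RR \to \QQ$ with $\chi(1) = 0$,
define a derivation of $H$ by
$D_\chi(\sum z_\gamma t^\gamma) = \sum \chi(\gamma) z_\gamma t^\gamma$. It kills $K((t))$
and satisfies $D_\chi\sigma = p\,\sigma D_\chi$. Therefore
\[
\sum_{i=0}^n p^i d_i\, \sigma^i(D_\chi y) = 0.
\]
The fixed field of $\sigma$ is $K$, since a well-ordered set stable under multiplication
by $p^{\pm 1}$ lies in $\{0\}$. So the solutions in $H$ of this nontrivial linear
difference equation form a $K$-vector space of dimension at most $n$. Maps $\chi$ whose
restrictions to $\supp y$ are linearly independent over $\QQ$ give series $D_\chi y$
which are linearly independent over $K$. Hence the image of $\supp y$ in $\RR/\QQ$ spans
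a space of dimension at most $n$.
\end{proof}

Lastly, an accumulation point remembers the base which produced it. This gives a
statement in the style of Cobham's theorem. For linear equations in two bases, compare
\cite{ab, ss}.

\begin{cor}
Let $y \notin \Lambda$ be Mahler-algebraic over $\Lambda$. Let $T_1, \dots, T_n$ be
$K$-linearly independent weighted dilations, and suppose that the group generated by
the quotients of their ratios contains no $p^k$ with $k \neq 0$. Then
$T_1y, \dots, T_ny$ are algebraically independent over $\Lambda$.
\end{cor}
\begin{proof}
Suppose not. Apply Lemma~\ref{lem:red} with $B = K[t^{\RR}]$, once to the powers of
$\sigma$ and once to the $T_i$. The series $w$ is the same both times, and its support
is infinite. We obtain finite sets $V, V'$ of negative numbers with
\[
\supp w \subseteq \{p^{-k}u : k \geq 0,\ u \in V\} \cap \calM V',
\]
where $\calM$ is the monoid attached to the $T_i$. For given $u \in V$ and $u' \in V'$,
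the hypothesis allows at most one $k$ with $p^{-k}u \in \calM u'$. So the right side is
finite, a contradiction.
\end{proof}

In particular, such a series satisfies no algebraic Mahler equation in a base
multiplicatively independent of $p$. For $K = \CC$ it also satisfies no algebraic
differential equation.

The assumption on the characteristic cannot be dropped. If $p$ is prime, then every
series with coefficients in $\FF_p$ satisfies $\sigma y = y^p$, whatever its support.

\section{Desideratum: An Algorithm}

By Theorem~\ref{thm:main}, a truncation of a solution is specified by finitely many
real numbers and finitely many elements of $K$. Our argument starts from a solution,
however. It does not find these data from the equation, and it does not decide whether
a solution exists. For linear equations, Faverjon and Roques \cite{fr1} give an
algorithm which computes any prescribed finite set of coefficients of the solutions.

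In the nonlinear case, Lemma~\ref{lem:iter} takes over once a sufficiently long
truncation is known. What is missing is a bound, in terms of the equation alone, on the
lengths of the standard series and the orders of the recurrences needed to reach that
point. We leave this question open.

\end{document}
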